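\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\HH}{\mathcal H}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Endpoint dispersive estimates]{Endpoint dispersive estimates for principally normal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove mixed norm dispersive estimates for principally normal
pseudodifferential operators with $C^2$ coefficients, answering four
questions of Koch and Tataru. When the characteristic set has
codimension two, we obtain all admissible exponents, including the
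double endpoint, for any noncharacteristic choice of the time variable.
The main step expresses solutions of the complex equation as Cauchy
integrals of solutions of real ones.
\end{abstract}

\maketitle

\section{Introduction}

Curvature of the characteristic set forces solutions of a nonelliptic
equation to spread out, and $L^q_tL^r_y$ estimates measure this effect.
For real symbols the outcome is well understood. With $m$ nonvanishing
curvatures the estimates hold whenever $2/q+m/r=m/2$ and $q\ge2$, apart
from the pair $(2,\infty)$. The endpoint $q=2$ is due to Keel and
Tao~\cite{KeT}; for $C^2$ coefficients see \cite[Theorem 2]{KT}.

Complex symbols enter through Carleman estimates and local solvability.
For particular operators one can exploit the explicit form of the
symbol, as in Kenig--Ruiz--Sogge~\cite{KRS}, Ionescu--Kenig~\cite{IK}
and Jeong--Kwon--Lee~\cite{JKL}. A general theory for principally normal
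operators was built by Koch and Tataru~\cite{KT}, and related results
are due to Dos Santos Ferreira~\cite{DS1,DS2}. The later quasimode
bounds of Koch--Tataru--Zworski~\cite{KTZ} and Tacy~\cite{Tacy} have
$L^2$ norms on the right hand side.

To our knowledge, Theorems 3 and 4 of \cite{KT} are still the strongest
mixed norm results in this generality. The first uses the curvature of
$\{\Re p=0\}$, and the second that of the codimension two set $\{p=0\}$.
After stating them, Koch and Tataru raise the following questions. The
labels are theirs, and are recalled in Section~\ref{results}.
\begin{enumerate}
\item Does the first theorem hold under the principal normality
condition (A1), in place of the stronger condition (A1)$'$?
\item Does it hold without the smallness conditions (B1), (B2)?
\item Does it extend to the double endpoint $q_1=q_2=2$?
\item Does the second theorem hold without the curvature condition
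(A5)$'$ along time slices? Here they report partial results with
logarithmic losses.
\end{enumerate}
We show that each answer is yes. We also extend the second theorem to
the double endpoint, which is excluded in \cite{KT} even under (A5)$'$.
One combination is not reached: in the first theorem, our proof for
$q=2$ retains the original hypothesis (A1)$'$. For $C^3$ coefficients
this makes no difference.

Two constant coefficient examples show what the endpoint bounds look
like. In both, $(t,y)\in\R\times\R^d$, the dual variable is
$\xi=(\tau,\eta)$, and $\chi^w$ localizes to the unit ball and to
frequencies $|\xi|<\la$.
\begin{itemize}
\item Let $d\ge3$ and $p=\tau+\la^{-1}|\eta|^2+i\la\beta(\xi/\la)$, with
$\beta$ any smooth real function. Theorem~\ref{t1} gives
\[
\|\chi^wu\|_{L^2L^{\frac{2d}{d-2}}}\lesssim
\la\|p^wu\|_{L^2L^{\frac{2d}{d+2}}}+\la^{\frac12}\|u\|_{L^2}.
\]
\item Let $d\ge2$ and $p=\tau+\la^{-1}|\eta|^2+i\eta_1$, for which
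(A5)$'$ fails. Theorem~\ref{t2} gives
\[
\|\chi^wu\|_{L^2L^{\frac{2(d+1)}{d-1}}}\lesssim
\la^{\frac{d-1}{d+1}}\|p^wu\|_{L^2L^{\frac{2(d+1)}{d+3}}}
+\la^{\frac{d-1}{2(d+1)}}\|u\|_{L^2}.
\]
\end{itemize}

There are two obstacles. The kernel of a parametrix decays slowly in
certain directions, which vary over phase space, and the $2$-variation
method of \cite{KT} does not reach $q=2$. We avoid both by placing the
operator $Q+iB$, with $Q$ and $B$ selfadjoint, in the family $Q+\ga B$,
$\Im\ga\ge0$. We construct a parametrix which is holomorphic in $\ga$,
and recover its value at $\ga=i$ from the real axis, where the operators
are selfadjoint. The directions of slow decay are now real zeros of a
polynomial in $\ga$. A high power of this polynomial can be inserted in
Cauchy's formula, and it suppresses them. Finally, $\ga$ can be treated
as an additional frequency variable, which accounts for the better
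exponents in codimension two.

Several ingredients have familiar sources. Holomorphic weights are used
as in Stein's interpolation theorem~\cite{St}. Damping by a power of the
curvature goes back to Sogge and Stein~\cite{SS}, and splitting
according to the sign of $B$ to Nirenberg and Treves~\cite{NT}. The wave
packet proof of decay and the use of the $2$-variation are taken from
\cite{KT}. For question (1) we give a separate argument, which needs no
bound for $[Q,B]$. It rests on a gain of half a time derivative, similar
to the one known for parabolic equations, see Kaplan~\cite{Ka}.

The results are stated in Section~\ref{results} and reduced to a
canonical form in Section~\ref{canon}. Section~\ref{real} concerns
averages of real operators. Two parametrices are constructed in
Section~\ref{param}, and Section~\ref{disp} completes the proofs.

\section{Results at fixed frequency}\label{results}

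We use the framework of \cite{KT}. For $\la\ge1$ the class $S^j_\la$
consists of the symbols on $\R^n\times\R^n$ with
\[
|\partial_x^\alpha\partial_\xi^\beta\sigma|\le
c_{\alpha\beta}\,\la^{\frac12(|\alpha|-j)_+-|\beta|}.
\]
We write $\sigma^w$ for the Weyl quantization, $\|\cdot\|$ for $L^2$
norms, and $O(M)$ for an operator of norm $\lesssim M$ in $L^2$.
Constants never depend on $\la$. Distances in phase space are measured
in the variables $(x,\xi/\la)$, and ``near'' means in a ball of radius
$\gtrsim1$. A \emph{cutoff} is a real $C_0^\infty$ function of
$(x,\xi/\la)$, with uniform bounds. We set
$B_\la=\{|x|<1,\ |\xi|<\la\}$.

Let $d=n-1$, $x=(t,y)$ and $\xi=(\tau,\eta)$. A pair $(q,r)$ is
\emph{$m$-admissible} if
\[
\frac2q+\frac mr=\frac m2,\qquad 2\le q,r\le\infty,\qquad
(q,r)\ne(2,\infty).
\]
With $\rho=\frac d2-\frac1q-\frac dr$ we define
\[
\|u\|_Y=\la^{-\rho}\|u\|_{L^q_tL^r_y},\qquad
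\|f\|_{Y'}=\la^{\rho}\|f\|_{L^{q'}_tL^{r'}_y}.
\]
The spaces attached to $(q_j,r_j)$ are $Y_j$ and $Y_j'$.

Let $p=p_{re}+ip_{im}\in\la S^2_\la$, and let $\chi$ be a cutoff
supported in $B_\la$. Our aim is the estimate
\begin{equation}\label{E}
\|\chi^wu\|_{Y_1}\lesssim\|p^wu\|_{L^2+Y_2'}+\|u\|,
\end{equation}
together with a linear parametrix $K$ such that
\begin{equation}\label{K}
\|K\chi^wf\|_{L^2\cap Y_1}+\|(p^wK-I)\chi^wf\|\lesssim\|f\|_{L^2+Y_2'}.
\end{equation}
All hypotheses are imposed in $B_\la$ only. Principal normality comes in
two versions.

\smallskip
{\bf (A1)} $|\{p_{re},p_{im}\}|\lesssim|p|+1$.

{\bf (A1)$'$}
$\{p_{re},p_{im}\}=\sigma_1+\sigma_2p_{re}+\sigma_3p_{im}+\sigma_4$,
where $\sigma_1\in\la S^2_\la$, $|\sigma_1|\lesssim|p|+1$,
$\sigma_2,\sigma_3\in S^1_\la$ and $\sigma_4\in S^0_\la$.

\smallskip\noindent
They are equivalent if $p\in\la S^3_\la$. We shall use two $L^2$ bounds
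of Tataru~\cite{T}, in the form in which they appear in Theorem 1 and in
the proof of Lemma 6.1 of \cite{KT}.

\begin{prop}[Tataru]\label{tat}
a) If $p\in\la S^2_\la$ satisfies {\rm(A1)} on all of $\R^{2n}$, then
$\|p_{re}^wu\|+\|p_{im}^wu\|\lesssim\|p^wu\|+\|u\|$.

b) If $\sigma,b\in\la S^2_\la$ are real and $|\sigma|\lesssim|b|+1$
everywhere, then $\|\sigma^wu\|\lesssim\|b^wu\|+\|u\|$.
\end{prop}

Let $\Sigma^{re}$ and $\Sigma$ be the zero sets of $p_{re}$ and $p$ in
$B_\la$, with fibers $\Sigma^{re}_x$ and $\Sigma_x$. Fix
$0\le k\le n-2$. The first set of geometric conditions concerns $p_{re}$
alone.

\smallskip
{\bf (A2)} $|\nabla_\xi p_{re}|+\la^{-1}|p_{re}|\gtrsim1$.

{\bf (A3)} At each point, $\la$ times the second fundamental form of
$\Sigma^{re}_x$ has a minor of order $n-1-k$ and of modulus $\gtrsim1$.

{\bf (A4)} $|\partial_\tau p_{re}|\gtrsim1$ on $\Sigma^{re}$.

\begin{theorem}\label{t1}
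Let $p\in\la S^2_\la$ satisfy {\rm(A1), (A2), (A3)}, and set $m=n-1-k$.
Then \eqref{E} and \eqref{K} hold

a) when all four exponents equal $2(m+2)/m$;

b) for all $m$-admissible pairs with $q_1,q_2>2$, if {\rm(A4)} holds;

c) for all $m$-admissible pairs, including $q_1=q_2=2$, if {\rm(A4)} and
{\rm(A1)$'$} hold.
\end{theorem}

Theorem 3 of \cite{KT} assumes (A1)$'$ throughout. Its mixed norm part
also requires $q_1,q_2>2$ and one of two conditions on $\Sigma$: either
(B1), $|d_\xi p_{re}\wedge d_\xi p_{im}|\ll1$, or (B2),
$|\partial_\tau p_{im}|+\la|\nabla_\xi\partial_\tau p_{im}|\ll1$.

The second set of conditions concerns the full symbol.

\smallskip
{\bf (A2)$'$} $|d_\xi p_{re}\wedge d_\xi p_{im}|+\la^{-1}|p|\gtrsim1$.

{\bf (A3)$'$} At each point of $\Sigma_x$ there is a unit normal $\nu$
such that $\la$ times the second fundamental form in the direction $\nu$
has a minor of order $n-2-k$ and of modulus $\gtrsim1$.

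{\bf (A4)$'$} $|\partial_\tau p|\gtrsim1$ on $\Sigma$.

\smallskip\noindent
The terms with $\la^{-1}$ in (A2) and (A2)$'$ express uniform
ellipticity away from the characteristic set. This is implicit in
\cite{KT}, and the example $p=1$ shows that it is needed.

\begin{theorem}\label{t2}
Let $p\in\la S^2_\la$ satisfy {\rm(A1), (A2)$'$, (A3)$'$, (A4)$'$}, and
set $m=n-k$. Then \eqref{E} and \eqref{K} hold for all $m$-admissible
pairs, including $q_1=q_2=2$.
\end{theorem}

Theorem 4(b) of \cite{KT} excludes $q_1=q_2=2$. It also assumes (A5)$'$,
which says that (A3)$'$ holds for the particular normal $\nu$ that is
tangent to the time slices.

\section{Reduction to canonical form}\label{canon}

Suppose that $\jb{\xi/\la}^N\sigma\in S^0_\la$ for all $N$. The kernel of
$\sigma^w$ is then $O(\la^n\jb{\la(x-x')}^{-N})$. By Young's inequality,
$\sigma^w$ is bounded on every mixed norm space, and
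\[
\la^{-1}\sigma^w:L^2+Y_2'\to L^2\cap Y_1.
\]
We call such an operator $\la^{-1}\sigma^w$ \emph{negligible}. For
$f,g\in S^1_\la$ the Weyl calculus gives $f^wg^w-(fg)^w=O(\la^{-1})$, and
this difference is negligible if one factor is supported in
$|\xi|\lesssim\la$. For $f,g\in\la S^2_\la$ it gives
$[f^w,g^w]=-i\{f,g\}^w+O(1)$.

The hypotheses of the theorems are invariant under $p\to\bar p$. The
next lemma therefore allows us to concentrate on \eqref{E}.

\begin{lemma}
If \eqref{E} holds for all cutoffs supported in $B_\la$, both for $p$
and, with $Y_1$ and $Y_2$ interchanged, for $\bar p$, then \eqref{K}
holds.
\end{lemma}

\begin{proof}
Let $L=I+p^w\bar p^w$. The estimate for $\bar p$ gives
$\|\chi^wv\|_{L^2\cap Y_2}\lesssim\|L^{1/2}v\|$, so by duality
$\|L^{-1/2}\chi^wf\|\lesssim\|f\|_{L^2+Y_2'}$. Set
$u=\bar p^wL^{-1}\chi^wf$. Then both $u$ and
$p^wu-\chi^wf=-L^{-1}\chi^wf$ are bounded in $L^2$ by
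$\|f\|_{L^2+Y_2'}$. Take a cutoff $\tilde\chi$ equal to $1$ on
$\supp\chi$, and let $K=\tilde\chi^w\bar p^wL^{-1}$. Now \eqref{K} follows
from \eqref{E} for $\tilde\chi^wu$ and from $[p^w,\tilde\chi^w]=O(1)$.
\end{proof}

We now describe the model. Let $a,b\in\la S^2_\la$ be real and
independent of $\tau$, and set
\[
Q=D_t+a^w,\quad B=b^w,\quad P_\ga=Q+\ga B,\quad P=Q+iB,\quad
c=\{\tau+a,b\}.
\]
The operator $Q$ is selfadjoint with domain $H^1(\R;L^2)$. A
\emph{tangential cutoff} $\vt$ is a real $C_0^\infty$ function of
$(x,\eta/\la)$. Then $\vt^w$ acts at fixed time, is bounded on mixed norm
spaces, and commutes with $Q$ and $B$ up to $O(1)$.

Curvature will be measured by the $n\times n$ matrix
\[
H(x,\eta,\ga)=\begin{pmatrix}
\la(a_{\eta\eta}+\ga b_{\eta\eta})&b_\eta\\ b_\eta^T&0\end{pmatrix}.
\]
Fix $(x_0,\eta_0)$ with $|x_0|\le1$ and $|\eta_0|\le\la$, and consider
three conditions.

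\smallskip
{\bf (C)} For some minor $\Delta$ of order $m$ of $H$ and some real
$\ga_0=O(1)$ we have $|\Delta(x_0,\eta_0,\ga_0)|\gtrsim1$.

{\bf (N)} $|c|\lesssim|b|+1$ near $(x_0,\eta_0)$.

{\bf (N)$'$} For some tangential cutoff $\vt_2$ equal to $1$ near
$(x_0,\eta_0)$ we have, at each time,
$\|(\vt_2c)^wf\|\lesssim\|Bf\|+\|f\|$.

\begin{prop}\label{model}
Assume {\rm(C)}. Let $\chi$ be a cutoff on whose support $(x,\eta)$ is
sufficiently near $(x_0,\eta_0)$. Let $Pu=\chi^wF+g$ with $u,F,g\in L^2$.
Then
\begin{equation}\label{M}
\|\chi^wu\|_{Y_1}\lesssim\|F\|_{Y_2'}+\|g\|+\|u\|
\end{equation}

a) for all $m$-admissible pairs, if {\rm(N)$'$} holds;

b) for all $m$-admissible pairs with $q_1,q_2>2$, if {\rm(N)} holds.
\end{prop}

This is proved in Section~\ref{disp}. Here we deduce the theorems.

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
\emph{Localization.} Fix a small $\e>0$. A \emph{base point} is a point
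$Z_0=(x_0,\tau_0,\eta_0)$ within distance $\e$ of $\supp\chi$ such that
$Z_0\in\Sigma^{re}$ and $|p(Z_0)|\le\e\la$ (Theorem~\ref{t1}), or
$Z_0\in\Sigma$ (Theorem~\ref{t2}). By (A2), respectively (A2)$'$, we have
$|p|\gtrsim\la$ on the part of $\supp\chi$ at distance $\gtrsim1$ from all
base points. For a cutoff supported there, \eqref{E} holds because both
$(\chi/p)^w$ and $\chi^w-(\chi/p)^wp^w$ are negligible. By a partition of
unity we may thus assume that $\chi$ is supported in a small ball about
a base point.

We may also assume that $|\partial_\tau p_{re}(Z_0)|\gtrsim1$. For
Theorem~\ref{t2}, multiply $p$ by a complex number of modulus one. For
Theorem~\ref{t1}(a), rotate the coordinates, which turns it into a case
of part (b).

The preparation lemma \cite[Lemma 3.8]{KT} now provides an elliptic
$e\in S^2_\la$ and real $a,b\in\la S^2_\la$, independent of $\tau$, such
that
\begin{equation}\label{prep}
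ep=\tau+a+ib\qquad\text{near }Z_0 .
\end{equation}
The bounds and the size of the neighborhood are uniform for small $\e$.
It follows that $P\chi^w=(\chi e)^wp^w+O(1)$. Applying \eqref{M}, with a
slightly larger cutoff, to $\chi^wu$ gives \eqref{E}, since inserting
that cutoff produces only negligible errors. It remains to check the
hypotheses of Proposition~\ref{model}.

\smallskip
\emph{Principal normality.} By \eqref{prep}, $c-|e|^2\{p_{re},p_{im}\}$
is a combination of $p_{re}$ and $p_{im}$ with coefficients in $S^1_\la$.
Restrict this identity to the hypersurface $\tau=-a$, which passes within
$O(\e)$ of $Z_0$ and on which $p=ib/e$. We see that (A1) implies (N). We
also see that (A1)$'$ gives, locally,
\begin{equation}\label{cdec}
c=\sigma+\sigma'b+\sigma'',
\end{equation}
with real $\sigma\in\la S^2_\la$, $|\sigma|\lesssim|b|+1$,
$\sigma'\in S^1_\la$ and $\sigma''\in S^0_\la$. Then (N)$'$ follows from
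Proposition~\ref{tat}(b) and $(\vt_2\sigma'b)^w=(\vt_2\sigma')^wB+O(1)$.

In Theorem~\ref{t2}, (A2)$'$ gives $|b_\eta|\gtrsim1$, say
$|b_{\eta_1}|\gtrsim1$. Solve $b=0$ for $\eta_1$, and let $\sigma''$ be
the result of substituting the solution in $c$. Division gives
\eqref{cdec} with $\sigma=0$, $\sigma'\in S^1_\la$ and
$\sigma''\in\la S^1_\la$. Moreover $|\sigma''|\lesssim1$ by (N). In the
variables $(\la^{1/2}y,\eta/\la)$ the symbol $\vt_2\sigma''$ is bounded
and all its derivatives are $O(\la)$. By interpolation they are all
$O(\la^{1/8})$, so
\[
|\partial_y^\alpha\partial_\eta^\beta(\vt_2\sigma'')|\lesssim
\la^{\frac58|\alpha|-\frac78|\beta|}.
\]
The Calder\'on--Vaillancourt theorem gives $(\vt_2\sigma'')^w=O(1)$, and
(N)$'$ holds again. Compare \cite[Lemma 6.1]{KT}.

\smallskip
\emph{Curvature in Theorem~\ref{t1}.} Write $\Sigma^{re}$ locally as
$\tau=-a_0(x,\eta)$. By (A3), $\la\partial_\eta^2a_0$ has a minor of order
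$m$ and modulus $\gtrsim1$. Differentiating \eqref{prep} gives
$e\,\partial_\tau p=1+O(\e)$ at $Z_0$, hence $|\Re e|\gtrsim1$ near $Z_0$.
On $\Sigma^{re}$ the identity \eqref{prep} reads
$a-a_0=-p_{im}\Im e$, $b=p_{im}\Re e$. Thus $a_0=a+\alpha b$, where
$\alpha=(\Im e/\Re e)|_{\tau=-a_0}\in S^2_\la$. At $(x_0,\eta_0)$ we have
$|b|\lesssim\e\la$, and so, with $\ga_0=\alpha(x_0,\eta_0)$,
\[
\la\partial_\eta^2a_0=\Xi^TH(x_0,\eta_0,\ga_0)\,\Xi+O(\e),\qquad
\Xi=\begin{pmatrix}I\\ \la\alpha_\eta^T\end{pmatrix}.
\]
As $\Xi$ is bounded, the Cauchy--Binet formula gives (C) for small $\e$.

\smallskip
\emph{Curvature in Theorem~\ref{t2}.} The tangent space of
$\Sigma_{x_0}$ at $Z_0$ is a graph over $b_\eta^\perp$. In these
coordinates the second fundamental forms are the restrictions of
$\nu_1a_{\eta\eta}+\nu_2b_{\eta\eta}$ to $b_\eta^\perp$. After
multiplication by $\la$, their minors of order $m-2$ are homogeneous
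polynomials in $(\nu_1,\nu_2)$. By (A3)$'$ one of them has a coefficient
of modulus $\gtrsim1$, so it has modulus $\gtrsim1$ at $(1,\ga_0)$ for
some $|\ga_0|\le1$. Express $H$ in an orthonormal basis of $\R^d$ whose
last vector is $b_\eta/|b_\eta|$. Adjoining the last two rows and columns
of $H$ to this minor multiplies it by $-|b_\eta|^2$. This gives (C).
\end{proof}

\section{Averages of real operators}\label{real}

\subsection{Fixed time bounds}

Let $h(t,z,\zeta)$ be a real symbol with $z\in\R^{n'}$. Denote by
$S(t,s)$ the propagator of $D_t+h^w$, and by $(z^t,\zeta^t)$ the Hamilton
flow starting from $Z=(z,\zeta)$ at time $s$. Let $\phi_Z$ be the Gaussian
coherent states, normalized so that
$u=\int\langle u,\phi_Z\rangle\phi_Z\,dZ$. We use two wave packet bounds.
\begin{itemize}
\item Suppose that all derivatives of $h$ in $(z,\zeta)$ of order at
least two are bounded, and $|t-s|\le1$. Then the flow is bi-Lipschitz,
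and $S(t,s)\phi_Z$ is the phase space translate by $(z^t,\zeta^t)$ of a
function with uniformly bounded Schwartz seminorms. This is proved in
\cite[Proposition 4.3]{KT}.
\item Suppose that $\psi$ and all its derivatives are bounded. Then
$\psi^w\phi_Z$ is the translate by $Z$ of a function whose Schwartz
seminorms decay rapidly with the Euclidean distance from $Z$ to
$\supp\psi$. This follows by integration by parts.
\end{itemize}
Part (b) of the next lemma is a form of \cite[Proposition 4.7]{KT} with
polynomial control of the constants.

\begin{lemma}\label{fixed}
a) Let $h\in\la S^2_\la$, and let $\psi_1,\psi_2\in S^0_\la$ have supports
at distance at least $\e$. If $|t-s|\ll\e$, then
$\psi_1^wS(t,s)\psi_2^w=O_{\e,N}(\la^{-N})$.

b) There is $C=C(n')$ with the following property. Let $M\ge1$ and
$h\in M\la S^2_\la$. Let $\psi\in S^0_\la$ be supported where
$|\zeta|\lesssim M\la$ and where a given minor of order $m$ of
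$\la h_{\zeta\zeta}(s,\cdot)$ has modulus $\gtrsim1/M$. Then
\[
\|S(t,s)\psi^w\|_{L^1\to L^\infty}\lesssim
M^C\la^{n'}(\la|t-s|)^{-m/2},\qquad |t-s|\ll M^{-C}.
\]
Only seminorms of $\psi$ of order at most $C$ are involved.
\end{lemma}

\begin{proof}
In (b) we replace $h$ by $M^{-1}h(t/M,\cdot)$ and then $M$ by $M^{m+1}$.
So we may assume $h\in\la S^2_\la$ throughout. Given
$\la^{-1}\le\theta\le1$, set
\[
\ell=(\theta/\la)^{1/2},\qquad\mu=(\theta\la)^{1/2}.
\]
In the variables $(t/\theta,z/\ell,\ell\zeta)$, the Hamiltonian $\theta h$
and the symbols in $S^0_\la$ satisfy the hypotheses of the wave packet
bounds. Euclidean distances in these variables are at least $\mu$ times
the distances in the variables $(z,\zeta/\la)$.

For (a) take $\theta=1$. The flow moves points by $O(|t-s|)$ in the
variables $(z,\zeta/\la)$. The image of $\supp\psi_2$ therefore stays at
rescaled distance $\gtrsim\e\la^{1/2}$ from $\supp\psi_1$. The wave packet
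bounds and Schur's test give the claim.

For (b) take $\theta=\max(|t-s|,\la^{-1})$. Expand the kernel
$k(z_1,z_0)$ of $S(t,s)\psi^w$ in coherent states and integrate out their
spatial centers, using the Lipschitz bound for the flow. This gives
\[
|k(z_1,z_0)|\lesssim\int
\Big\langle\frac{z^t(z_0,\zeta)-z_1}{\ell}\Big\rangle^{-N}
\jb{\mu\delta(\zeta)}^{-N}d\zeta,
\]
where $\delta(\zeta)=\dist((z_0,\zeta),\supp\psi)$ and $N=2n'+1$. Note
that $\int\jb{\delta}^{-n'-1}d\zeta\lesssim(M\la)^{n'}$. This settles the
case $|t-s|\le\la^{-1}$. It also shows that the region
$\delta\ge\e_1/M$, with $\e_1$ small and fixed, contributes
$O((M/\mu)^m(M\la)^{n'})$.

Now let $\theta=|t-s|\le\e_1/M$, and cover the remaining region by
$O(M^{2n'})$ cubes of side $\e_1\la/M$. The quantities $h_{z\zeta}$,
$\la^{-1}h_{zz}$ and $\la h_{\zeta\zeta}$ are bounded, and the last is
Lipschitz in $(t,z,\zeta/\la)$. The linearized Hamilton equations thus
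give
\[
\frac{\la}{t-s}\,\partial_\zeta z^t=\la h_{\zeta\zeta}(s,z_0,\zeta)+O(\theta).
\]
On each cube this is within $O(\e_1/M)$ of a constant matrix having an
$m\times m$ block whose inverse is $O(M)$. Freeze the components of
$\zeta$ which do not index columns of this block. As a function of the
other $m$ components, $z^t/\ell$ expands distances by a factor
$\gtrsim\theta/(M\la\ell)=\mu/(M\la)$. Each cube therefore contributes
$O((M\la/\mu)^m\la^{n'-m})$, and (b) follows.
\end{proof}

\subsection{Mixed norm bounds}

We return to the model. For real $\ga$ let $S_\ga(t,s)$ be the propagator
of $P_\ga$. The minor $\Delta$ is a polynomial in $\ga$ of degree at most
$m$. Set $\kappa=\jb\ga^{-m-1}\Delta$. Given an integer $N_0$, we call a
family $\psi_\ga(x,\eta)$, $\ga\in\R$, \emph{damped} if
\[
\psi_\ga=\kappa^{N_0}\sigma_\ga,
\]
where $\sigma_\ga$ is supported in $\{|x|\le2,\ |\eta|\le2\la\}$ and each
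$\partial_\ga^l\sigma_\ga$, $l\ge0$, is bounded in $S^0_\la$ uniformly in
$\ga$. To such a family we associate the operators
\[
U(t)v=\int_\R\psi_\ga^w(t)S_\ga(t,0)v_\ga\,d\ga,\qquad
v\in L^2_{\ga,y}=L^2(\R\times\R^d).
\]

\begin{prop}\label{avg}
There is $N_0=N_0(n)$ such that, for all damped families
$\psi,\tilde\psi$ and all $m$-admissible pairs,
\begin{gather}
\|U(t)v\|_Y\lesssim\|v\|_{L^2_{\ga,y}},\label{hom}\\
\Big\|\int_{s<t}U(t)\tilde U(s)^*F(s)\,ds\Big\|_{Y_1}\lesssim\|F\|_{Y_2'}.
\label{ret}
\end{gather}
\end{prop}

\begin{proof}
In this proof $C$ denotes constants depending only on $n$. A smooth
dyadic decomposition in $|\kappa|\approx1/M$ gives
$\psi=\sum_{M\ge1}M^{-N_0}\psi_M$. On $\supp\psi_M$ we have
$|\ga|\lesssim M$ and $|\Delta|\gtrsim1/M$. The seminorms of $\psi_M$ of
order $l$, counting derivatives in $\ga$, are $O(M^l)$. Decompose
$\tilde\psi$ likewise. It suffices to treat one piece of each, with
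constant $M^C$, where $M$ is the larger of the two parameters. We can
then sum, provided $N_0>C$.

For these pieces, $U(t)$ and $\tilde U(t)$ are $O(M^C)$. We claim that
\begin{equation}\label{decay}
\|U(t)\tilde U(s)^*\|_{L^1\to L^\infty}\lesssim
M^C\la^d(\la|t-s|)^{-m/2},\qquad|t-s|\ll M^{-C}.
\end{equation}
Add a space variable $y_n$, and write $z=(y,y_n)$ and
$\zeta=(\eta,\la\ga)$. Let
\[
h=a+\ga\,\varphi(\ga/M)\,b\in M\la S^2_\la,
\]
where $\varphi\in C_0^\infty$ equals $1$ on a large interval. On the
supports of our pieces, $\la h_{\zeta\zeta}=H$. Regard the pieces as
symbols in $(z,\zeta)$. Then $\psi^w(t)$ has norm $O(M^C)$ on $L^\infty$.
By Lemma~\ref{fixed}(b), the kernel of
$\psi^w(t)S(t,s)\tilde\psi^w(s)^*$ is
$O(M^C\la^{d+1}(\la|t-s|)^{-m/2})$. Since no symbol depends on $y_n$, this
kernel is the continuous function
\[
\frac\la{2\pi}\int e^{i\la\ga(y_n-y_n')}k_\ga(y,y')\,d\ga,
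\]
where $k_\ga$ is the kernel of
$\psi_\ga^w(t)S_\ga(t,s)\tilde\psi_\ga^w(s)^*$. Setting $y_n=y_n'$ proves
\eqref{decay}. The same bound holds for the other three products of $U$
and $\tilde U$.

We now use \cite[Theorem 1.2]{KeT}. It states that if $U(t)$ is a bounded
family of operators from a Hilbert space to $L^2$ of a measure space, and
$\|U(t)U(s)^*\|_{L^1\to L^\infty}\lesssim|t-s|^{-m/2}$, then the
homogeneous and retarded $L^qL^r$ estimates hold for all $m$-admissible
pairs. We apply it to the pair $(U,\tilde U)$, mapping into $L^2$ of two
copies of $\R^d$, after rescaling the measure. Since
$(d-\frac m2)(\frac12-\frac1r)=\rho$, we obtain \eqref{hom} and
\eqref{ret}, with constant $M^C$, on time intervals of length
$\ll M^{-C}$.

Finally, divide $[-2,2]$ into $O(M^C)$ such intervals. When $s$ and $t$
lie in different intervals, the contribution to \eqref{ret} is bounded by
composing \eqref{hom} with its dual.
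\end{proof}

From now on $N_0$ is fixed. For real $\ga$ let $R_\ga=(P_\ga-i)^{-1}$, so
that
\[
R_\ga f(t)=i\int_{s<t}e^{s-t}S_\ga(t,s)f(s)\,ds.
\]

\begin{cor}
For damped families and $m$-admissible pairs,
\begin{gather}
\Big\|\int\psi_\ga^wR_\ga g_\ga\,d\ga\Big\|_Y^2\lesssim
\int\|g_\ga\|^2d\ga,\label{r1}\\
\int\|R_\ga\psi_\ga^wf\|^2d\ga\lesssim\|f\|_{Y'}^2,\label{r2}\\
\Big\|\int\psi_\ga^wR_\ga\tilde\psi_\ga^wf\,d\ga\Big\|_{Y_1}\lesssim
\|f\|_{Y_2'}.\label{r3}
\end{gather}
\end{cor}

\begin{proof}
The symbols vanish for $|t|>2$. Hence \eqref{r1} follows from \eqref{hom}
and Minkowski's inequality in $s$. By the dual of \eqref{hom}, the norm
of $R_\ga\psi_\ga^wf(t)$ in $L^2_{\ga,y}$ is
$\lesssim e^{-t}1_{t\ge-2}\|f\|_{Y'}$, which gives \eqref{r2}. For
\eqref{r3}, apply \eqref{ret} to $e^sf(s)$.
\end{proof}

\section{Two parametrices}\label{param}

No curvature is used in this section.

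\subsection{A holomorphic parametrix}

Assume (N)$'$. Fix a tangential cutoff $\vt_1$ which equals $1$ near
$(x_0,\eta_0)$ and is supported in the interior of $\{\vt_2=1\}$.

\begin{lemma}\label{comm}
Let $j$ be a real function on $\R$ with
$\widehat{j'}\in C_0^\infty(-\e,\e)$, where $\e$ is small. Then
$[Q,j(B)]\vt_1^w$ and $\vt_1^w[Q,j(B)]$ are $O(1)$.
\end{lemma}

\begin{proof}
By taking adjoints it suffices to treat the first operator, and we may
fix $t$. Fourier inversion and Duhamel's formula give
$[Q,j(B)]=\mathcal D([Q,B])$, where
\[
\mathcal D(V)=\frac1{2\pi}\int\!\!\int_0^1\widehat{j'}(s)\,
e^{i\theta sB}\,V\,e^{i(1-\theta)sB}\,d\theta\,ds.
\]
We have $i[Q,B]=(\vt_2c)^w+((1-\vt_2)c)^w+O(1)$. The last term
contributes $O(1)$. So does the middle one after composition with
$\vt_1^w$, by Lemma~\ref{fixed}(a) applied to the group $e^{isB}$.

It remains to consider $V=(\vt_2c)^w$. For $l\ge0$ let $\Pi_l$ be the
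spectral projection of $B$ on $\{\beta:2^l\le\jb\beta<2^{l+1}\}$. By
(N)$'$ and selfadjointness,
\[
\|\Pi_lV\Pi_{l'}\|\lesssim2^{\min(l,l')}.
\]
The map $\mathcal D$ is the double operator integral \cite{BS} with symbol
\[
\frac{j(\beta)-j(\beta')}{\beta-\beta'}
=\int_0^1j'(\theta\beta+(1-\theta)\beta')\,d\theta.
\]
For $\jb\beta\approx2^l$ and $\jb{\beta'}\approx2^{l'}$, this symbol is
$2^{-\max(l,l')}$ times a uniformly smooth function of
$(2^{-l}\beta,2^{-l'}\beta')$. Indeed, if
$|\beta-\beta'|\gtrsim2^{\max(l,l')}$ this is seen from the left side, and
otherwise from the right side and the rapid decay of $j'$. Expanding the
smooth function in a Fourier series separates the variables, and gives
$\|\Pi_l\mathcal D(V)\Pi_{l'}\|\lesssim2^{-|l-l'|}$. Schur's test
completes the proof.
\end{proof}

For $\Im\ga\ge0$ we introduce the operators
\[
T_\ga^\pm=Q\pm(\ga|B|+i).
\]
They are bounded perturbations of $Q$, and
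$\pm\Im\langle T_\ga^\pm v,v\rangle\ge\|v\|^2$. Hence they are invertible,
with $\|(T_\ga^\pm)^{-1}\|\le1$, and the inverses are holomorphic in $\ga$
up to the real axis.

\begin{prop}\label{hol}
There are $O(1)$ operators $\iota_\pm$, $\pi_\pm$, independent of $\ga$
and preserving the domain of $Q$, such that
$\pi_+\iota_++\pi_-\iota_-=(\vt_1^w)^2$ and
\begin{equation}\label{inter}
T_\ga^\pm\iota_\pm-\iota_\pm P_\ga=O(\jb\ga),\qquad
P_\ga\pi_\pm-\pi_\pm T_\ga^\pm=O(\jb\ga).
\end{equation}
\end{prop}

\begin{proof}
Choose a real $j_+$ with $j_+(-\infty)=0$, $j_+(+\infty)=1$ and
$\widehat{j_+'}\in C_0^\infty(-\e/2,\e/2)$. Set $j_-=1-j_+$ and
$\tilde j_\pm=j_\pm(3-2j_\pm)$. Then $\tilde j_+j_++\tilde j_-j_-=1$, and
Lemma~\ref{comm} applies to all four functions. Define
\[
\iota_\pm=j_\pm(B)\vt_1^w,\qquad\pi_\pm=\vt_1^w\tilde j_\pm(B).
\]
The first difference in \eqref{inter} equals
\[
[Q,j_\pm(B)]\vt_1^w+j_\pm(B)[P_\ga,\vt_1^w]
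+\ga(\pm|B|-B)j_\pm(B)\vt_1^w\pm i\iota_\pm.
\]
Each term is $O(\jb\ga)$, because $(\pm|\beta|-\beta)j_\pm(\beta)$ is a
bounded function. The second difference is handled in the same way.
\end{proof}

\subsection{A parametrix built from the $L^2$ estimate}

Now assume only (N), and let $\vt$ be a tangential cutoff supported where
(N) holds. With $\Lambda=(I+B^2)^{1/2}$ we define the space-time norms
\begin{gather*}
\|v\|_X=\|\Lambda^{1/2}v\|,\qquad\|f\|_{X^*}=\|\Lambda^{-1/2}f\|,\\
\|v\|_W=\|v\|_X+\|Qv\|_{X^*},\qquad
\|v\|_{\HH^1}^2=\|Qv\|^2+\|\Lambda v\|^2.
\end{gather*}
Let $\HH^s$, $|s|\le1$, be the Hilbert scale obtained from $L^2$ and
$\HH^1$ by duality and interpolation. Then $\HH^1\subset W$,
$\HH^{1/2}\subset X$ and $X^*\subset\HH^{-1/2}$. Since $\vt^w$ commutes
with $Q$ and $B$ up to $O(1)$, it is bounded on all these spaces. Put
$\Theta=(\vt^w)^2$.

\begin{prop}\label{l2par}
There is an operator $J$ such that
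\[
J,J^*:X^*\to W\cap\HH^{1/2},\qquad JP=\Theta+E_1,\qquad
J^*P^*=\Theta+E_2,
\]
where $E_1,E_2:L^2\to\HH^1$. In particular $\Theta:W\to W\cap\HH^{1/2}$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{l2}
\|\vt^wv\|_{\HH^1}\lesssim\|Pv\|+\|v\|.
\end{equation}
Let $\varphi\in C_0^\infty(\R)$ equal $1$ on a large interval, and let
$v_1=(1-\varphi(D_t/\la))v$. Since $P-D_t=O(\la)$ and
$[P,\varphi(D_t/\la)]=O(1)$, we have
$\|v_1\|_{\HH^1}\lesssim\|Pv_1\|\lesssim\|Pv\|+\|v\|$. For the remaining
part, $\vt^w\varphi(D_t/\la)$ differs by a negligible operator from
$\psi^w$, where $\psi=\vt\varphi(\tau/\la)$. Negligible operators map
$L^2$ to $\HH^1$. Now
\[
\{\psi(\tau+a),\psi b\}=\psi^2c+\psi b\,\{\tau+a,\psi\}
+\psi(\tau+a)\{\psi,b\},
\]
so $\psi(\tau+a+ib)$ satisfies (A1) everywhere.
Proposition~\ref{tat}(a) gives
$\|\psi^wv\|_{\HH^1}\lesssim\|Pv\|+\|v\|$, and \eqref{l2} follows. The same
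estimate holds for $P^*$.

Let $J_0=P^*(I+PP^*)^{-1}$ and $J=\vt^wJ_0\vt^w$. Taking adjoints in these
formulas amounts to interchanging $P$ and $P^*$. The operators $J_0$ and
$PJ_0$ are contractions, so \eqref{l2} gives $J,J^*:L^2\to\HH^1$. By
duality and interpolation, $J,J^*:\HH^{-1/2}\to\HH^{1/2}$. Next,
\[
E_1=JP-\Theta=\vt^wJ_0[\vt^w,P]-\vt^w(I+P^*P)^{-1}\vt^w
\]
maps $L^2$ to $\HH^1$ by \eqref{l2}, and so does $E_2$. Finally,
$QJ=\Theta+E_2^*-iBJ$ is bounded on $X^*$. Thus $J:X^*\to W$, and likewise
for $J^*$. The last assertion follows because $P:W\to X^*$.
\end{proof}

The additional half derivative controls the $2$-variation.

\begin{lemma}\label{var}
For real $\ga=O(1)$ and any finite increasing sequence $(t_l)$,
\[
\sup_t\|v(t)\|^2+\sum_l\|v(t_{l+1})-S_\ga(t_{l+1},t_l)v(t_l)\|^2
\lesssim\|v\|_W^2+\|v\|_{\HH^{1/2}}^2.
\]
\end{lemma}

\begin{proof}
The supremum is controlled by the inequality
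$|\frac d{dt}\|v(t)\|^2|\le2|\langle P_\ga v(t),v(t)\rangle|$. For the sum
we use the description of $\HH^{1/2}$ by real interpolation. It gives
decompositions $v=v_\mu+v^\mu$, $\mu\in2^{\mathbb Z}$, with
\[
\sum_\mu\big(\mu\|v^\mu\|^2+\mu^{-1}\|v_\mu\|_{\HH^1}^2\big)
\lesssim\|v\|_{\HH^{1/2}}^2.
\]
Given $I=[t_l,t_{l+1}]$, choose $\mu$ with $1\le\mu|I|<2$. Write
$\|\cdot\|_I$ for the norm of $L^2(I\times\R^d)$, and set
\begin{align*}
\mathcal E_I={}&\mu\|v^\mu\|_I^2
+\mu^{-1}\big(\|P_\ga v_\mu\|_I^2+\|\Lambda v_\mu\|_I^2\big)\\
&+\|\Lambda^{1/2}v\|_I^2+\|\Lambda^{-1/2}P_\ga v\|_I^2.
\end{align*}
Splitting the spectrum of $\Lambda$ at $\mu$, we find
\[
\|\Lambda^{1/2}v^\mu\|_I\le\mu^{1/2}\|v^\mu\|_I+\|\Lambda^{1/2}v\|_I
+\mu^{-1/2}\|\Lambda v_\mu\|_I\lesssim\mathcal E_I^{1/2}.
\]
Consequently
\[
\sup_I\|v^\mu(t)\|^2\le\mu\|v^\mu\|_I^2
+2\int_I|\langle P_\ga v-P_\ga v_\mu,v^\mu\rangle|\,dt\lesssim\mathcal E_I.
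\]
For the other part, Duhamel's formula gives
\[
\|v_\mu(t_{l+1})-S_\ga(t_{l+1},t_l)v_\mu(t_l)\|^2
\le|I|\,\|P_\ga v_\mu\|_I^2\lesssim\mathcal E_I.
\]
The intervals do not overlap, so
$\sum_I\mathcal E_I\lesssim\|v\|_W^2+\|v\|_{\HH^{1/2}}^2$.
\end{proof}

\section{Proof of the dispersive estimates}\label{disp}

We normalize the right side of \eqref{M} to be $1$ and put $f=\chi^wF$.
Then $\|f\|_{Y_2'}\lesssim1$ and $\|f\|\lesssim\la^{1/2}$. Let $\vt$ be a
tangential cutoff with small support which equals $1$ on $\supp\chi$.
Multiplying $\chi^w$ by $\vt^w$ on either side changes it only by a
negligible operator.

\subsection{All admissible pairs: proof of Proposition \ref{model}(a)}

We may assume that $\vt_1=1$ on $\supp\vt$. By \eqref{inter},
\[
T_i^\pm\iota_\pm u=\iota_\pm\vt^wf+g_\pm,\qquad\|g_\pm\|\lesssim1.
\]
For $\Im\ga\ge0$ and a symbol $\psi(x,\eta)$ define
\[
u(\ga,\psi)=\sum_\pm\pi_\pm(T_\ga^\pm)^{-1}(\iota_\pm\psi^wf+g_\pm).
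\]
Then $u(i,\vt)=(\vt_1^w)^2u$, so it suffices to bound $\vt^wu(i,\vt)$ in
$Y_1$.

The minor $\Delta$ may vanish at $\ga=i$, so we first move off this point.
The polynomial $\Delta(x_0,\eta_0,\cdot)$ has at most $m$ zeros. Choose a
circle centered at $i$, of radius between $1/4$ and $1/2$, at distance
$\gtrsim1$ from all of them. Factoring the polynomial and using (C) shows
that it has modulus $\gtrsim1$ on this circle. If $\supp\vt$ is small, the
same holds for all $(x,\eta)\in\supp\vt$. By the mean value property of
the holomorphic function $u(\cdot,\vt)$, it is enough to prove that
\begin{equation}\label{goal}
\|\vt^wu(\ga_1,\vt)\|_{Y_1}\lesssim1
\end{equation}
for each $\ga_1$ on the circle.

Fix such a point and set
\[
\psi_\ga=\vt\,
\Big(\frac{\Delta(x,\eta,\ga)}{\Delta(x,\eta,\ga_1)}\Big)^{N_0}
\Big(\frac{\ga_1+i}{\ga+i}\Big)^{(m+1)N_0+2}.
\]
This family is holomorphic and $O(\jb\ga^{-2})$ in $S^2_\la$ for
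$\Im\ga\ge0$, and $\psi_{\ga_1}=\vt$. On the real axis $\psi_\ga$ is damped,
and it remains so when multiplied by $\jb\ga^2$, by $(\ga-\ga_1)^{-1}$, or
by both. Since $u(\ga,\psi_\ga)$ is a bounded holomorphic function with
values in $L^2$, Cauchy's formula gives
\begin{equation}\label{cauchy}
\vt^wu(\ga_1,\vt)=\frac1{2\pi i}\int_\R
\psi_\ga^w\,u(\ga,\psi_\ga)\,\frac{d\ga}{\ga-\ga_1}.
\end{equation}

Let $\ga$ be real, and write
$v_\pm=(T_\ga^\pm)^{-1}(\iota_\pm\psi_\ga^wf+g_\pm)$. Applying the first
relation in \eqref{inter} to $R_\ga\psi_\ga^wf$, we obtain
\[
\|T_\ga^\pm(v_\pm-\iota_\pm R_\ga\psi_\ga^wf)\|
\lesssim1+\jb\ga\|R_\ga\psi_\ga^wf\|.
\]
Hence $\|v_\pm\|$ obeys the same bound. We also have
$\|((\vt_1^w)^2-I)\psi_\ga^wf\|\lesssim\la^{-1}\|f\|\lesssim1$. The second
relation in \eqref{inter} now gives
\[
(P_\ga-i)u(\ga,\psi_\ga)=\psi_\ga^wf+\jb\ga^2g_\ga,\qquad
\|g_\ga\|\lesssim\jb\ga^{-1}+\|R_\ga\psi_\ga^wf\|.
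\]
By \eqref{r2}, $\int\|g_\ga\|^2d\ga\lesssim1$. The integral in
\eqref{cauchy} equals
\[
\int\frac{\psi_\ga^w}{\ga-\ga_1}\,R_\ga\psi_\ga^wf\,d\ga
+\int\frac{\jb\ga^2\psi_\ga^w}{\ga-\ga_1}\,R_\ga g_\ga\,d\ga.
\]
The first term is bounded in $Y_1$ by \eqref{r3}, and the second by
\eqref{r1}. This proves \eqref{goal}. \qed

\subsection{The weaker hypothesis: proof of Proposition \ref{model}(b)}

Let $\Psi=(\vt^w)^3$. We begin by showing that
\begin{equation}\label{emb}
\Psi:W\to Y\qquad\text{for $m$-admissible pairs with }q>2.
\end{equation}
Take $\omega\in C_0^\infty(\R)$ with integral $1$, supported in a short
interval $I_0$ about $\ga_0$. By (C), the family
$\psi_\ga=\omega(\ga)\vt$ is damped. Given $v\in W$, set
\[
V_\ga(t)=1_{I_0}(\ga)\,S_\ga(0,t)(\Theta v)(t),
\qquad\text{so that}\qquad U(t)V(t)=(\Psi v)(t).
\]
By Proposition~\ref{l2par} and Lemma~\ref{var}, the continuous function
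$V:\R\to L^2_{\ga,y}$ has supremum and $2$-variation $\lesssim\|v\|_W$.
This settles the case $q=\infty$. For $2<q<\infty$ we use
\cite[Lemma 6.4]{KT}. It states that on a bounded interval such a Hilbert
space valued function is a series of step functions
$\sum_l1_{I_l}V_l$, with disjoint intervals $I_l$ and
$\sum_l\|V_l\|^q\le1$, whose coefficients have $\ell^1$ norm
$\lesssim\|v\|_W$. Applying \eqref{hom} to each step proves \eqref{emb}.

Next consider $G=(Q-i\Lambda)^{-1}$, the solution operator of a
dissipative equation. Its kernel is supported in $t\ge s$, and that of
$G^*$ in $t\le s$. The identity $\|Gh\|_X^2=|\Im\langle h,Gh\rangle|$ and
the equation give $G:X^*\to W$, and the same holds for $G^*$. By
\eqref{emb} and duality,
\begin{equation}\label{maps}
\Psi G:X^*\to Y_1,\qquad G\Psi,\ G^*\Psi,\ J\Psi:Y_2'\to X,\qquad
E_2^*\Psi:Y_2'\to L^2.
\end{equation}
Since $G-G^*=2iG\Lambda G^*$, it follows that
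$\Psi(G-G^*)\Psi:Y_2'\to Y_1$. The Christ--Kiselev lemma~\cite{CK} says
that an integral operator which is bounded from $L^{q_2'}_t$ to
$L^{q_1}_t$, with values in Banach spaces and $q_2'<q_1$, remains bounded
when its kernel is restricted to $t>s$. Therefore
\begin{equation}\label{Gbound}
\Psi G\Psi:Y_2'\to Y_1.
\end{equation}

We now compare $J$ with $G$. Let $v=J\Psi f-G\Psi\Theta f$. Since
$PJ=\Theta+E_2^*$ and $\Theta\Psi=\Psi\Theta$, the source terms cancel:
\[
Qv=E_2^*\Psi f-iBJ\Psi f-i\Lambda G\Psi\Theta f.
\]
Thus $\|v\|_W\lesssim1$ by \eqref{maps}. Together with \eqref{emb} and
\eqref{Gbound}, this gives $\|\Psi J\Psi f\|_{Y_1}\lesssim1$.

Finally, $Pu=\Psi f+g_1$ with $\|g_1\|\lesssim1$, so
\[
\Psi\Theta u=\Psi J\Psi f+\Psi(Jg_1-E_1u).
\]
The last term is bounded in $Y_1$ by Proposition~\ref{l2par} and
\eqref{emb}. Applying $\chi^w$ yields \eqref{M}. \qed

\end{document}
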